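\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[font=footnotesize]{caption}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{Vconj}{Vizing's Average Degree Conjecture}
\newtheorem*{Hajos}{Haj\'os Join Lemma}
\newcommand{\df}{\operatorname{def}}

\title{Vizing's Average Degree Conjecture is Sharp\\ up to a Constant Factor for Large Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{deficiency} of an $n$-vertex graph $G$ with maximum degree $\Delta$ is
$\Delta n-2|E(G)|$. An edge-chromatic critical graph that is overfull has
deficiency $\Delta-2$, whatever its order. Vizing conjectured that every critical
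graph has deficiency at most $n-3$. For each $\Delta\ge3$, we construct
arbitrarily large critical graphs with deficiency more than
$\frac{\Delta-2}{8\Delta+18}\,n$. So assuming that $n$ is large cannot improve
Vizing's bound by more than a factor of about 8. More generally, we show that any
critical graphs with maximum degree $\Delta$, each with one edge cut open, fit
together in a single critical graph, at a cost of about $8\Delta$ new vertices
apiece.
\end{abstract}

\section{Introduction and Proof Outline}

Graphs are simple unless we call them multigraphs. Fix an integer $\Delta\ge3$. A
\emph{coloring} is a proper edge-coloring with colors $0,\ldots,\Delta-1$. A graph
with maximum degree $\Delta$ is \emph{class 2} if it has no coloring, and is
\emph{$\Delta$-critical} if, in addition, all its proper subgraphs have colorings.
An edge $e$ of a class 2 graph $G$ is \emph{critical} if $G-e$ has a coloring. By
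Vizing's Theorem, every class 2 graph has a $\Delta$-critical subgraph. Such a
subgraph necessarily contains every critical edge.

A \emph{$k$-vertex} has degree $k$, and the $\Delta$-vertices induce the
\emph{core}. We write $|G|$ for $|V(G)|$. The \emph{deficiency} of a vertex $v$ is
$\Delta-d(v)$, and $\df(G)$ is the sum of these over $V(G)$. So $G$ has average
degree $\Delta-\df(G)/|G|$. We call $G$ \emph{overfull} if
$|E(G)|>\Delta\lfloor|G|/2\rfloor$. If $G$ is both overfull and $\Delta$-critical,
then $\df(G)=\Delta-2$.

Several theorems give conditions that force a critical graph to be overfull, and
hence almost regular. Hilton and Zhao~\cite{HZ96} conjectured that it suffices for
the core to have maximum degree at most 2. The sole exception is $P^*$, the graph
formed by deleting a vertex from the Petersen graph. Cranston and
Rabern~\cite{CR4} proved the case $\Delta=4$, and Cao, Chen, Jing, and
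Shan~\cite{CCJS} proved the whole conjecture. Recently Chen, Folz, and
Shan~\cite{CFS} showed, for large $\Delta$, that every $\Delta$-critical graph
with at most $4\Delta+4$ vertices is overfull.

How far from regular can a critical graph be when no such condition holds? The
expected upper bound dates from 1968~\cite{Vizing}.

\begin{Vconj}
Every $\Delta$-critical graph $G$ has average degree at least
$\Delta-1+3/|G|$. Equivalently, $\df(G)\le|G|-3$.
\end{Vconj}

Woodall~\cite{Woodall} proved that the average degree is at least
$\frac23(\Delta+1)$. Cao and Chen~\cite{CC} raised this to $(1-o(1))\Delta$ as
$\Delta\to\infty$.

Overfull critical graphs on $\Delta+1$ vertices attain Vizing's bound, but they
say nothing about large graphs. When $\Delta=3$, repeated Haj\'os joins with $P^*$
give deficiency about $|G|/4$; see~\cite{CR3}. This method loses its force as
$\Delta$ grows. A Haj\'os join of $G_1$ and $G_2$ has deficiency
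$\df(G_1)+\df(G_2)-(\Delta-2)$. The standard pieces are overfull graphs and
thickened copies of $P^*$, which have more than $\Delta$ vertices and deficiency
$\Delta+O(1)$. So joining them gives deficiency only $\Delta+O(|G|/\Delta)$. We
know of no earlier construction that does better. One might therefore suspect that
large critical graphs have average degree $\Delta-O(1/\Delta)$, which would make
Vizing's bound too weak by a factor of order $\Delta$.

We show that this is false. We do not prove or disprove Vizing's conjecture, but
we show that it has the right order of magnitude. Let $\sigma$ be the even number
in $\{\Delta+1,\Delta+2\}$. All constants in our $O$-notation are absolute.

\begin{mainthm}
Let $\Delta\ge3$ and $N\ge2$.
\begin{enumerate}
\item[(a)] Some $\Delta$-critical graph has at least $N$ vertices of degree 2 and
has at most
\[
(8\sigma+1)N+O(\Delta\sqrt N+\Delta^2\log N)
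\]
vertices in all. Hence there are arbitrarily large $\Delta$-critical graphs with
average degree less than
\[
\Delta-\frac{\Delta-2}{8\Delta+18}.
\]
\item[(b)] Let $G_1,\ldots,G_N$ be $\Delta$-critical graphs, and choose
$e_i\in E(G_i)$ for each $i$. Some $\Delta$-critical graph $G$ contains disjoint
induced copies of $G_1-e_1,\ldots,G_N-e_N$ such that each vertex of the $i$th copy
has the same degree in $G$ as in $G_i$, and at most
$8\sigma N+O(\Delta\sqrt N+\Delta^2\log N)$ vertices of $G$ lie outside the
copies.
\end{enumerate}
\end{mainthm}

The error terms are negligible once $N/(\Delta\log\Delta)\to\infty$. So for large
$\Delta$, average degree $\Delta-\frac18+o(1)$ or less already occurs when the
order is a little above $\Delta^2\log\Delta$.

The proof needs a few definitions. A \emph{fragment} is a graph together with some
\emph{half-edges}. Each half-edge is incident to just one vertex, and each vertex
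meets at most $\Delta$ edges and half-edges in total. A coloring of a fragment
colors its half-edges as well as its edges. If some half-edges are uncolored, then
we can always finish greedily. To \emph{join} two half-edges is to replace them
with one edge between their vertices.

A \emph{pair} consists of two half-edges at distinct vertices. Under a given
coloring, a pair is \emph{on} if its half-edges have the same color, and is
\emph{off} otherwise. This encoding of truth values is due to
Holyer~\cite{Holyer}; see also Leven and Galil~\cite{LG}. To \emph{cap} a pair is
to attach both of its half-edges to one new vertex. The cap forces the pair to be
off.

An \emph{$N$-selector} is a fragment whose half-edges form $N$ disjoint pairs,
called its \emph{outputs}, such that
\begin{enumerate}
\item[(S1)] in every coloring at least one output is on, and
\item[(S2)] for each output, some coloring has that output on and all others off.
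\end{enumerate}

\begin{lem}\label{selector}
For each $N\ge2$, there is an $N$-selector with at most
$8\sigma N+O(\Delta\sqrt N+\Delta^2\log N)$ vertices.
\end{lem}

We prove Lemma~\ref{selector} in the next section. Haj\'os joins give selectors
with about $\Delta^2$ vertices per output, and our task is to cut this to about
$\Delta$. We use only $O(\log N)$ of the expensive selectors, and copy their
outputs with a cheaper fragment. First we derive our main result from the lemma.

\begin{proof}[Proof of the Main Theorem]
Let $S$ be the selector from Lemma~\ref{selector}.

For (a), form $G^+$ by capping every output of $S$. By (S1), $G^+$ has no
coloring. Let $e$ be an edge at the $i$th cap. By (S2), $S$ has a coloring with
only output $i$ on, and this gives a coloring of $G^+-e$. So all edges at caps are
critical, and any $\Delta$-critical subgraph $G$ of $G^+$ contains all $N$ caps as
2-vertices. Thus $\df(G)\ge(\Delta-2)N$ and $N\le|G|\le|S|+N$. Since
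$8\sigma+1\le8\Delta+17$, the bound on average degree holds for all large $N$.

For (b), write $e_i=u_iv_i$. Form $G^+$ from $S$ and disjoint copies of the graphs
$G_i-e_i$ by attaching the half-edges of output $i$ to $u_i$ and $v_i$, one to
each. Suppose $G^+$ has a coloring. By (S1), some output $i$ is on. Giving its
color to $e_i$ colors $G_i$, a contradiction. So $G^+$ is class 2.

Fix $i$, and let $e$ be an edge of $G^+$ with an endpoint in $G_i-e_i$. We show
that $e$ is critical. Color $S$ with only output $i$ on, say in color $\alpha$.
For each $j\ne i$, take a coloring of $G_j-e_j$. Each of $u_j$ and $v_j$ misses
some color, and they miss no common color, since $G_j$ is class 2. So we can
permute colors until they miss the colors of their respective half-edges in output
$j$, which is off.

It remains to color the $i$th copy. If $e\in E(G_i-e_i)$, then use a coloring of
$G_i-e$ in which $e_i$ has color $\alpha$. Otherwise, by symmetry, $e$ is the edge
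from $S$ to $v_i$. Now use a coloring of $G_i-e_i$ in which $u_i$ misses $\alpha$.
In both cases we have colored $G^+-e$. So any $\Delta$-critical subgraph of $G^+$
contains every such edge $e$, and can be taken as $G$.
\end{proof}

We give two applications of (b). The first shows that Hilton--Zhao graphs can make
up a constant fraction of an arbitrarily large critical graph.

\begin{cor}
For each $\Delta\ge4$, there are arbitrarily large $\Delta$-critical graphs $G$
with more than $\frac{\Delta-2}{9\Delta+19}|G|$ vertices of degree $\Delta-1$.
\end{cor}

\begin{proof}
Let $t=3$ if $\Delta$ is even, and $t=4$ if $\Delta$ is odd. Form $H$ by adding
all edges between a $t$-cycle and a $(\Delta-1-t)$-regular graph on $\Delta-2$
vertices. For the latter, take the complement of a perfect matching when $t=3$,
and of a cycle when $t=4$. Now $H$ has odd order at most $\Delta+2$. Its core is
the $t$-cycle, and its other $\Delta-2$ vertices have degree $\Delta-1$. So $H$ is
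overfull.

Hilton and Zhao showed that a connected class 2 graph whose core has maximum
degree at most 2 is critical (see \cite[Lemma 1]{CR4}). So we can apply (b) with
every $G_i=H$. For fixed $\Delta$, the resulting graph has at most
$(9\Delta+18)N+o(N)$ vertices, and at least $(\Delta-2)N$ of them have degree
$\Delta-1$.
\end{proof}

The second turns any asymptotic bound into a bound for all orders. Let $c(\Delta)$
be the limit superior of $\df(G)/|G|$, taken over $\Delta$-critical graphs $G$ as
$|G|\to\infty$. Vizing's conjecture implies $c(\Delta)\le1$, and the proof of (a)
gives $c(\Delta)\ge\frac{\Delta-2}{8\Delta+17}$.

\begin{cor}
Every $\Delta$-critical graph $H$ has $\df(H)\le c(\Delta)(|H|+8\Delta+16)$.
Consequently, if $\Delta$ is sufficiently large and $c(\Delta)\le\frac3{10}$, then
Vizing's conjecture holds for all $\Delta$-critical graphs.
\end{cor}

\begin{proof}
Apply (b) with every $G_i=H$. This gives $G$ with $\df(G)\ge N\df(H)$ and
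$N|H|\le|G|\le N(|H|+8\sigma)+o(N)$. Letting $N\to\infty$ proves the first
statement.

For the second, suppose first that $|H|\le4\Delta+4$. By~\cite{CFS}, $H$ is
overfull, so $\df(H)=\Delta-2\le|H|-3$. Otherwise $8\Delta+16\le2|H|+6$, so
$\df(H)\le\frac3{10}(3|H|+6)$. This is at most $|H|-3$ when $|H|\ge48$.
\end{proof}

\section{Selector Lemmas}

In this section we prove Lemma~\ref{selector}. We first build a fragment that
copies a pair. We then use it to multiply selectors, and finally we build a
2-selector to start the process. We use the same letter for an edge or half-edge
and for its color.

Let $K$ be a $\Delta$-regular graph on $\sigma$ vertices that has a coloring. When
$\Delta$ is odd, take $K_\sigma$. When $\Delta$ is even, delete one matching of a
1-factorization from $K_\sigma$. Choose edges $pp_1$ and $pp_2$ of $K$, and cut
each into two half-edges. We call the resulting fragment a \emph{switch}. One of
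its \emph{sides} consists of the two half-edges at $p$, and the other consists of
the half-edges at $p_1$ and $p_2$.

\begin{lem}\label{switch}
An assignment of colors to the half-edges of a switch extends to a coloring if and
only if each side gets two distinct colors and both sides get the same two colors.
\end{lem}

\begin{proof}
In a coloring, every color appears at all $\sigma$ vertices. Since $\sigma$ is
even, every color appears on an even number of half-edges. The two colors at $p$
are distinct, so they also appear on the other side.

Conversely, we can permute the colors in a coloring of $K$ so that $pp_1$ and
$pp_2$ get any two distinct colors. The two half-edges at $p$ can then exchange
their colors, if needed.
\end{proof}

A \emph{splitter} consists of four switches $S_1,\ldots,S_4$, whose sides are
labeled as follows:
\[
\begin{array}{ll}
S_1:\ \{a,x_1\}\text{ and }\{x_2,g\},\qquad & S_2:\ \{c,x_2\}\text{ and }\{x_3,y\},\\[2pt]
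S_3:\ \{b,x_3\}\text{ and }\{x_4,h\},\qquad & S_4:\ \{d,x_4\}\text{ and }\{x_1,y\}.
\end{array}
\]
We join half-edges that have the same label; see Figure~\ref{fig}. At most one
edge runs between any two switches, so a splitter is a fragment with $4\sigma$
vertices. Its half-edges form three pairs: the \emph{input} $\{g,h\}$, the
\emph{tap} $\{a,b\}$, and the \emph{relay} $\{c,d\}$.

If we join $g$ to $h$, then the figure shows the Petersen graph with two adjacent
vertices deleted, which is familiar from the dot product of snarks~\cite{Isaacs}.
Four even blocks of about this size also appear in the extremal examples
of~\cite{CFS}.

\begin{figure}[!t]
\centering
\begin{tikzpicture}[scale=1.45, every node/.style={font=\footnotesize}]
\foreach \i in {1,...,8} {\coordinate (v\i) at ({202.5-45*\i}:1.3);}
\draw[line width=3pt] (v1)--(v2) (v3)--(v4) (v5)--(v6) (v7)--(v8);
\draw (v8)--(v1) (v2)--(v3) (v4)--(v5) (v6)--(v7) (v4)--(v8);
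\node at (135:1.45) {$S_1$};  \node at (45:1.45) {$S_2$};
\node at (-45:1.45) {$S_3$};  \node at (-135:1.45) {$S_4$};
\node at (180:1.4) {$x_1$};   \node at (90:1.35) {$x_2$};
\node at (0:1.4) {$x_3$};     \node at (-90:1.35) {$x_4$};
\node at (112.5:0.18) {$y$};
\foreach \i/\l in {1/a,2/g,3/c,5/b,6/h,7/d} {
  \draw (v\i)--({202.5-45*\i}:1.75);
  \node at ({202.5-45*\i}:1.9) {$\l$};}
\foreach \i in {1,...,8} {\filldraw[fill=white] (v\i) circle (2.2pt);}
\end{tikzpicture}
\caption{A splitter. Each thick segment is a switch, and its two ends are the two
sides of that switch.\label{fig}}
\end{figure}

\begin{lem}\label{splitter}
A splitter has the following properties.
\begin{enumerate}
\item[(i)] If the input is on, then so are the tap and the relay.
\item[(ii)] Let the input be colored so that it is on, and let $\beta$ be any
color. We can extend to a coloring with $a=b=\beta$ and with the relay on.
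\item[(iii)] Let the input be colored so that it is off, and let $\beta$ be any
color. We can extend to a coloring with $b=\beta$ and with both the tap and the
relay off. If $\beta\notin\{g,h\}$, then two such extensions give $a$ different
colors.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{switch} throughout. For (i), assume that $g=h=0$. From $S_1$ we
get $x_2\ne0$ and $0\in\{a,x_1\}$. From $S_3$ we get $x_4\ne0$ and
$0\in\{b,x_3\}$.

\textbf{Case 1: $\boldsymbol{a=0}$.} Now $x_1=x_2$, by $S_1$. Since $y\ne x_1$ by
$S_4$, switch $S_2$ gives $x_3=x_2$ and $c=y$. As $x_3\ne0$, switch $S_3$ gives
$b=0$ and $x_4=x_3$. So $x_4=x_1$, and $S_4$ gives $d=y$. Thus $a=b$ and $c=d$.

\textbf{Case 2: $\boldsymbol{x_1=0}$.} Now $a=x_2$, by $S_1$. As $x_4\ne0$, switch
$S_4$ gives $d=0$ and $x_4=y$. If $b=0$, then $S_3$ gives $x_3=x_4=y$, which $S_2$
forbids. So $x_3=0$ and $b=y$. As $x_2\ne0$, switch $S_2$ gives $c=0$ and $x_2=y$.
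Again $a=b$ and $c=d$.

For (ii) and (iii), each row below satisfies the condition of Lemma~\ref{switch}
at all four switches. So each row extends to a coloring of the splitter.
\[
\begin{array}{c|cc|cc|cc|ccccc}
 & g&h&a&b&c&d&x_1&x_2&x_3&x_4&y\\ \hline
1& 0&0&0&0&0&0&1&1&1&1&0\\
2& 0&0&1&1&0&0&0&1&0&1&1\\ \hline
3& 0&1&2&0&1&2&0&2&1&0&2\\
4& 0&1&2&1&0&2&0&2&0&0&2\\
5& 0&1&1&2&2&0&0&1&1&2&2\\
6& 0&1&0&2&2&1&1&1&1&2&2
\end{array}
\]
Up to permuting colors, rows 1 and 2 prove (ii). For (iii), use row 3 if
$\beta=g$, row 4 if $\beta=h$, and rows 5 and 6 otherwise.
\end{proof}

The next lemma is the key step. As in a two-dimensional address decoder, one
selector picks a row of a grid and another picks a column. Each cell must detect
that both its row and its column were picked. This costs no extra vertices, since
we can simply wire two taps in series.

\begin{lem}\label{product}
If $R$ is an $r$-selector and $C$ is an $s$-selector, then there is an
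$rs$-selector with $|R|+|C|+8\sigma rs$ vertices.
\end{lem}

\begin{proof}
For each \emph{cell} $(i,j)$ with $1\le i\le r$ and $1\le j\le s$, take two
splitters $R_{ij}$ and $C_{ij}$. To join two pairs, we join their half-edges by an
arbitrary bijection. Make the following connections.
\begin{itemize}
\item Join output $i$ of $R$ to the input of $R_{i1}$. For $j<s$, join the relay
of $R_{ij}$ to the input of $R_{i,j+1}$.
\item Join output $j$ of $C$ to the input of $C_{1j}$. For $i<r$, join the relay
of $C_{ij}$ to the input of $C_{i+1,j}$.
\item In each cell, let $\{a,b\}$ be the tap of $R_{ij}$ and let $\{a',b'\}$ be
the tap of $C_{ij}$. Join $b$ to $b'$, and declare $\{a,a'\}$ to be output
$(i,j)$.
\end{itemize}
Finally, delete the unused relays of each $R_{is}$ and each $C_{rj}$. The two
half-edges in a pair have distinct vertices, so we create no parallel edges. The
resulting fragment has the stated order.

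To check (S1), take any coloring and extend it to the deleted half-edges. Some
output $i$ of $R$ is on, and so is some output $j$ of $C$. By
Lemma~\ref{splitter}(i) and induction, the taps of $R_{i1},\ldots,R_{is}$ and of
$C_{1j},\ldots,C_{rj}$ are all on. So in cell $(i,j)$ we have $a=b=b'=a'$, and
output $(i,j)$ is on.

To check (S2), fix a cell $(i_0,j_0)$. Color $R$ with only output $i_0$ on, and
color $C$ with only output $j_0$ on. We color the cells in lexicographic order,
always giving each relay the same status (on or off) as the input of its splitter.
When we reach $(i,j)$, its two inputs are colored and its other edges are not. The
input of $R_{ij}$ is on precisely when $i=i_0$, and that of $C_{ij}$ is on
precisely when $j=j_0$.

\textbf{Case 1: both inputs are on.} Apply Lemma~\ref{splitter}(ii) to both
splitters, with the same $\beta$. The output of the cell is on.

\textbf{Case 2: exactly one input is on.} Choose any $\beta$. Apply
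Lemma~\ref{splitter}(ii) to the splitter whose input is on, and
Lemma~\ref{splitter}(iii) to the other. Now $b=b'=\beta$, and exactly one of $a$
and $a'$ equals $\beta$. So the output is off.

\textbf{Case 3: both inputs are off.} Since $\Delta\ge3$, we can choose $\beta$
that is not used on the input of $R_{ij}$. By Lemma~\ref{splitter}(iii), color
$C_{ij}$ with $b'=\beta$. The same lemma gives two colorings of $R_{ij}$ with
$b=\beta$ that differ on $a$. In one of them $a\ne a'$, so the output is off.

Case 1 occurs only at $(i_0,j_0)$, which proves (S2).
\end{proof}

To build a 2-selector, we use a result of Jakobsen~\cite{Jakobsen}; see
also~\cite{SSTF}.

\begin{Hajos}
Let $H_1$ and $H_2$ be disjoint $\Delta$-critical graphs, with edges
$v_1w_1\in E(H_1)$ and $v_2w_2\in E(H_2)$ such that $d(v_1)+d(v_2)\le\Delta+2$.
Delete these two edges, identify $v_1$ with $v_2$, and add the edge $w_1w_2$. The
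resulting graph is $\Delta$-critical.
\end{Hajos}

This operation preserves the degree of each vertex other than $v_1$ and $v_2$. The
pieces that we join are thickened copies of $P^*$. The parity argument and the
vertex replacement in the next proof go back to Meredith~\cite{Meredith} and
Seymour~\cite{Seymour}.

\begin{lem}\label{base}
There is a 2-selector with at most $12\Delta^2$ vertices.
\end{lem}

\begin{proof}
Let $p,q,r$ be positive integers with sum $\Delta$. We first construct a
$\Delta$-critical graph $Q(p,q,r)$, of order at most $12\Delta$, that has three
distinct vertices with deficiencies $p$, $q$, and $r$.

Let $P$ be the Petersen graph, and let $z$ be a vertex with neighbors $u,v,w$.
Choose perfect matchings of $P$ containing $zu$, $zv$, and $zw$. Add to $P$,
respectively, $p-1$, $q-1$, and $r-1$ copies of these matchings, and call the
resulting $\Delta$-regular multigraph $P'$.

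Fix a 5-cycle of $P$. Every perfect matching of $P$ contains 0 or 2 of its edges.
So, counting multiplicity, $P'$ has an odd number of edges on this cycle. In a
coloring of $P'$ each color class would be a perfect matching, which would make
this number even. Thus $P'$ has no coloring.

Neither does $P'-z$. In a coloring of $P'-z$, each color would be missed by an odd
number of the nine vertices. Since the total deficiency is $\Delta$, each color
would be missed exactly once, and the coloring would extend to $z$. On the other
hand, $P'-z-e$ has a coloring for every edge $e$. Since $P^*$ is 3-critical, we
can use three colors on $P^*$ minus the corresponding edge, and one new color on
each added matching.

To get a simple graph, replace each of the six vertices of $P'-z$ other than
$u,v,w$ by a copy of $K_{\Delta,\Delta-1}$. Attach the $\Delta$ edges of the
replaced vertex to distinct vertices of the larger part. The result is simple,
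because $u,v,w$ are pairwise nonadjacent. Within such a block, each color is missed
by exactly one vertex of the larger part, so the attached edges must get distinct
colors. Conversely, any distinct colors on these edges extend over the block, by a
1-factorization of $K_{\Delta,\Delta}$. Thus the new graph is class 2, and its
edges at $u$, $v$, and $w$ are critical. It has $3+6(2\Delta-1)\le12\Delta$
vertices. Let $Q(p,q,r)$ be any $\Delta$-critical subgraph. In it, $u,v,w$ still
have deficiencies $p,q,r$.

Now suppose that a $\Delta$-critical graph has a vertex $x$ of deficiency $t$,
with $1\le t\le\Delta-3$. Take its Haj\'os join with $Q(t+1,\Delta-2-t,1)$,
identifying $x$ with the vertex $v$ of deficiency $\Delta-2-t$. This is allowed,
since $d(x)+d(v)=(\Delta-t)+(t+2)=\Delta+2$. The new graph has a new vertex of
deficiency $t+1$, and all old vertices other than $x$ keep their degrees.

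Start with $Q(\Delta-2,1,1)$, which has a 2-vertex and another vertex of
deficiency 1. Apply the step above for $t=1,\ldots,\Delta-3$, each time to the
vertex just created (the first time, to that vertex of deficiency 1). We get a
$\Delta$-critical graph $H$, of order at most $12\Delta^2$, with two 2-vertices
$z_1$ and $z_2$. They are nonadjacent, since the degrees of adjacent vertices in a
$\Delta$-critical graph sum to at least $\Delta+2$.

Delete $z_1$ and $z_2$, but keep their edges as half-edges. Let output $i$ be the
pair that met $z_i$. A coloring with both outputs off would color $H$, so (S1)
holds. For (S2), color $H-z_i$ and extend greedily to output $i$. The other output
is off, so output $i$ is on by (S1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{selector}]
Start with the 2-selector from Lemma~\ref{base}, and repeatedly apply
Lemma~\ref{product} with another copy of it. By induction, for each $k\ge1$ we get
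a $2^k$-selector of order at most $16\sigma2^k+12k\Delta^2$.

If we cap some but not all outputs of a selector, then (S1) and (S2) still hold
for the remaining outputs. Let $s=\lceil\sqrt N\rceil$, and choose $k$ with
$s\le2^k<2s$. Capping $2^k-s$ outputs gives an $s$-selector of order
$O(\Delta s+\Delta^2\log s)$.

Apply Lemma~\ref{product} to two copies of this $s$-selector, and cap $s^2-N$
outputs of the result. We get an $N$-selector of order
$8\sigma s^2+O(\Delta s+\Delta^2\log s)$. Since $s^2=N+O(\sqrt N)$, the lemma
follows.
\end{proof}

We close with a remark on multigraphs. Chen, Ma, Su, and Wang~\cite{CMSW}
conjectured that every $\Delta$-critical multigraph has average degree at least
$\frac23(\Delta+1)$, a bound attained on three vertices. Two vertices joined by
$\Delta-2$ parallel edges, each with two half-edges, satisfy the conclusion of
Lemma~\ref{switch}. So for multigraphs we may run the proof of part (a) with
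$\sigma=2$. This gives arbitrarily large $\Delta$-critical multigraphs with average
degree at most $\Delta-\frac{\Delta-2}{17}+o(1)$. Thus a loss linear in $\Delta$
is unavoidable for multigraphs of large order, too.

\end{document}
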